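\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\newtheorem*{Question}{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ideal triangulations and the failure of rigidity\\ in anti de Sitter geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic cone-manifolds with cone angles at most $2\pi$ are locally rigid relative to their angles. Danciger asked whether closed anti de Sitter manifolds with tachyons are likewise rigid relative to their masses. We show that they are not. We construct families of arbitrarily large dimension along which all masses are constant. We also show that every Anosov torus bundle has, for a dense set of negative masses, a finite cover carrying two distinct structures with a single tachyon of that mass along the same knot. All of the examples are built from positively oriented ideal tetrahedra. The second result comes from a topological obstruction to rigidity, the Euler class of a plane bundle over a torus of characters.
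\end{abstract}

\section{Introduction}

The deformation theory of hyperbolic cone-manifolds rests on a theorem of Hodgson and Kerckhoff \cite{HK}: a closed cone-manifold, singular along a link and with cone angles at most $2\pi$, cannot be deformed without changing its angles. There is a parallel statement for Thurston's gluing equations. Choi \cite{Choi} proved that near a positively oriented solution, the solutions form a manifold parameterized by the holonomies of the meridians. In both theorems the hypothesis passes to finite covers, and hence so does the conclusion.

In anti de Sitter ($\AdS$) geometry, the counterpart of a cone singularity is a \emph{tachyon} \cite{BBS}. This is a singular space-like geodesic whose meridian has holonomy a boost, and the signed magnitude of the boost is called the \emph{mass}. Under the geometric transition of \cite{Dan13}, cone angles less than $2\pi$ turn into negative masses. Let $N$ be a torus bundle over the circle with Anosov monodromy, and let $\Sigma\subset N$ be the suspension of the origin. By gluing $\AdS$ ideal tetrahedra, Danciger \cite{Dan14} constructed structures $\mathscr A_\ell$ on $N$, for $\ell>0$, with a tachyon of mass $-\ell$ along $\Sigma$. He showed that they form a component of the deformation space, parameterized by the mass. He offered this as evidence for an $\AdS$ analogue of the Hodgson--Kerckhoff theorem and asked whether such an analogue holds (see also \cite{BBD}).

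We answer this question in the negative. The counterexamples lie arbitrarily close to finite covers of the structures $\mathscr A_\ell$ themselves. Rigidity is not restored by assuming that the masses are negative and small, that the singular locus is a knot with hyperbolic complement, and that there is a positively oriented ideal triangulation.

\subsection{Flexible structures}

We call two $\AdS$ structures on $N$ with tachyons along a link $\Sigma$ \emph{distinct} if their holonomy representations of $\pi_1(N\setminus\Sigma)$ are not conjugate in $\PGL(2,\RR)\times\PGL(2,\RR)$. Local rigidity fails as follows.

\begin{Theorem}\label{thm:flex}
For every $n\ge3$ there are an Anosov torus bundle $N_n$, an $n$-component link $\Sigma_n\subset N_n$ with hyperbolic complement, and a continuous $(n-2)$-parameter family of distinct $\AdS$ structures on $N_n$ with tachyons along $\Sigma_n$. All $n$ masses are equal to one negative number, which is constant along the family. Every Anosov torus bundle has finite covers carrying families with constant masses of arbitrarily large dimension.
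\end{Theorem}

\subsection{A single tachyon of small mass}

The families of Theorem~\ref{thm:flex} come from special representations. The next theorem shows that rigidity breaks down for every monodromy and in every range of masses. All covers in this paper are unbranched covers of the closed manifold, so a tachyon lifts to tachyons of the same mass.

For a structure $\mathscr A$ on $(N,\Sigma)$, let $d(\mathscr A)$ be the dimension of the space of classes in $H^1(\pi_1(N\setminus\Sigma),\mathfrak{so}(2,2))$ that vanish on every meridian. We call $\mathscr A$ \emph{infinitesimally rigid} if $d(\mathscr A)=0$. In that case its holonomy is locally determined by the masses.

\begin{Theorem}\label{thm:dense}
Let $N$ be an Anosov torus bundle and let $I\subset(0,\infty)$ be a compact interval with non-empty interior.
\begin{enumerate}
\item There is a finite cover $N'\to N$ in which the preimage of $\Sigma$ is a knot $\Sigma'$, with the following two properties. For some $\ell\in I$, the lift of $\mathscr A_\ell$ is not infinitesimally rigid. For some $\ell\in I$, there are two distinct $\AdS$ structures on $N'$ with a tachyon of mass $-\ell$ along $\Sigma'$.
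\item Suppose that the monodromy has positive trace. Let $\mathscr A_\ell^q$ be the lift of $\mathscr A_\ell$ to the bundle with the same monodromy and fiber $\RR^2/q\ZZ^2$. There is $c>0$ such that, for all large odd $q$,
$$\sum_{\ell\in I}d(\mathscr A_\ell^q)\ \ge\ c\,q^2 .$$
\end{enumerate}
\end{Theorem}

Some rigidity does survive, and the following describes how it is lost.

\begin{Theorem}\label{thm:bif}
Let $N'$ be a finite cover of an Anosov torus bundle $N$, and let $\mathscr A'_\ell$ be the lift of $\mathscr A_\ell$. The set of $\ell>0$ for which $\mathscr A'_\ell$ is not infinitesimally rigid is discrete. For each $\ell_0$ in this set there are $\ell_i\to\ell_0$ and structures $\mathscr B_i\to\mathscr A'_{\ell_0}$ such that $\mathscr B_i$ is distinct from $\mathscr A'_{\ell_i}$ and has the same masses.
\end{Theorem}

Together, Theorems~\ref{thm:dense} and~\ref{thm:bif} show that the set of $\ell$ for which some finite cover of $\mathscr A_\ell$ is not infinitesimally rigid is countable and dense in $(0,\infty)$. We do not know whether a structure with a single tachyon can be deformed continuously with fixed mass.

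\subsection{Some related literature}

The known rigidity theorems in this area involve convexity. Danciger--Maloni--Schlenker \cite{DMS} proved that convex ideal $\AdS$ polyhedra are determined by their dihedral angles. Prosanov--Schlenker--Smith \cite{PSS} recently proved Mess's conjecture that a globally hyperbolic $\AdS$ manifold is determined by the bending laminations of its convex core. When these laminations are multicurves, the double of the core is a manifold with tachyons. They remark that no analogue of the Hodgson--Kerckhoff theorem was available for this setting. Our results show that there is no such general theorem.

Hyperbolic cone-manifolds with angles larger than $2\pi$ can be infinitesimally flexible \cite{Izm}. Our examples lie on the side of the transition that corresponds to angles less than $2\pi$. A different flexibility phenomenon, in half-pipe geometry, appears in \cite{Dan13}. Kozai \cite{Koz} extended the local existence of structures with tachyons to a class of pseudo-Anosov mapping tori.

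The polygons of Section~\ref{sec:flex} were suggested by the genus one Birkhoff sections of geodesic flows \cite{Fr,Deh}. The use of rotation numbers for monotone cocycles in Section~\ref{sec:waves} follows ideas of Johnson \cite{Joh} and Avila--Bochi--Yoccoz \cite{ABY}. Topological obstructions to the hyperbolicity of cocycles go back to Herman \cite{Her}, and bundles over a torus of characters were used by Lusztig \cite{Lus}. We prove what we need of these ideas directly.

\bigskip
\noindent{\bf Organization of the paper.}
Sections~\ref{sec:tri} and~\ref{sec:pos} apply to any ideal triangulation. They reduce rigidity to a question about real solutions of the gluing equations and give a bifurcation criterion. Section~\ref{sec:bundles} describes torus bundles and their covers and proves Theorem~\ref{thm:bif}. Section~\ref{sec:waves} proves Theorem~\ref{thm:dense}. Section~\ref{sec:flex}, which does not depend on Section~\ref{sec:waves}, proves Theorem~\ref{thm:flex}.

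\section{Triangulated $\AdS$ structures}\label{sec:tri}

Let $M=N\setminus\Sigma$ be a link complement in a closed oriented three-manifold, ideally triangulated by $m$ tetrahedra. A tetrahedron of shape $z$ carries the numbers
$$z,\qquad x=\frac{z-1}{z},\qquad y=\frac1{1-z}$$
on its three pairs of opposite edges. A \emph{real solution} is a point $z\in(\RR\setminus\{0,1\})^m$ for which the product of these numbers around each edge is $1$. It determines a representation $\rho_z:\pi_1M\to\PGL(2,\RR)$ and an equivariant map from the ideal vertices of $\widetilde M$ to $\RR\mathbb P^1$. The multiplier $H_i(z)$ of the $i$th meridian at its vertex is, up to sign, a monomial in the shapes.

We recall the construction of \cite[\S4.3]{Dan14}. Let $\lambda,\mu$ be real solutions such that $\lambda_j>\mu_j$ lie in the same component of $\RR\setminus\{0,1\}$ for each $j$, and such that exactly two shapes are negative around each edge. Then $(\lambda,\mu)$ defines an $\AdS$ structure on $M$, made of positively oriented tetrahedra, with holonomy $(\rho_\lambda,\rho_\mu)$. Suppose further that
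\begin{equation}\label{eq:tach}
H_i(\lambda)H_i(\mu)=1\quad\text{for all }i,
\end{equation}
that each meridian has rotational part $2\pi$, and that each longitude has non-zero translation length. Then the completion is $N$, with tachyons of masses $\log H_i(\lambda)$. Apart from the gluing equations and \eqref{eq:tach}, these conditions are open. Hence, \emph{if $(\lambda,\mu)$ defines a structure with tachyons, so does every nearby pair of real solutions satisfying \eqref{eq:tach}.}

\begin{Lemma}\label{lem:hol}
Let $z$ be a real solution with $H_i(z)>0$ and $H_i(z)\ne1$ for all $i$. Solutions near $z$ correspond bijectively to conjugacy classes of representations near $\rho_z$. The solutions of the linearized gluing equations at $z$ are identified with $H^1(\pi_1M,\mathfrak{sl}(2,\RR))$.
\end{Lemma}

\begin{proof}
Each ideal vertex is sent to the attracting or the repelling fixed point of its meridian. For a nearby representation, choose the fixed point of the same type. It is also fixed by the longitude, which commutes with the meridian. The cross ratios of these points form a solution that depends only on the conjugacy class. This inverts the holonomy construction. Since the fixed points are simple, the same argument applies to first order.
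\end{proof}

Define the \emph{nullity} $\nu(z)$ to be the dimension of the space of solutions of the linearized gluing equations with $dH_i=0$ for all $i$. A cohomology class vanishes on a hyperbolic element exactly when it does not change the multiplier to first order. Since $\mathfrak{so}(2,2)=\mathfrak{sl}(2,\RR)\oplus\mathfrak{sl}(2,\RR)$, a structure $\mathscr A$ with non-zero masses defined by $(\lambda,\mu)$ satisfies
\begin{equation}\label{eq:d}
d(\mathscr A)=\nu(\lambda)+\nu(\mu).
\end{equation}

\section{Positive tangent vectors and bifurcation}\label{sec:pos}

We use two known results. The first is due to Neumann and Zagier \cite{NZ}. Attach to a shape $z$ the point
$$P(z)=(a,b)=(\log|z|,\ -\log|1-z|)\in\RR^2,$$
and give $\RR^{2m}$ the symplectic form $\omega=\sum da_j\wedge db_j$. The logarithms of the absolute values of the edge products and of the $H_i$ are linear forms in $P(z)=(P(z_1),\dots,P(z_m))$. Their common kernel $\mathcal L$ is a Lagrangian subspace of $\RR^{2m}$.

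The second is a standard consequence of the homotopy invariance of critical groups \cite[Ch.~8]{MW}. Let $\Phi_\ell$ be a smooth family of functions near $0\in\RR^m$, each with a critical point at $0$. Suppose that this critical point is non-degenerate for $\ell\ne\ell_0$ near $\ell_0$, with different Morse indices on the two sides of $\ell_0$. Then there are $\ell_i\to\ell_0$ and non-zero critical points of $\Phi_{\ell_i}$ tending to $0$.

\begin{Proposition}\label{prop:bif}
Let $z(\ell)$ be a smooth path of real solutions with $dz_j/d\ell>0$ for all $j$. The set of $\ell$ with $\nu(z(\ell))>0$ is discrete. For each $\ell_0$ in this set there are $\ell_i\to\ell_0$ and real solutions $w^i\to z(\ell_0)$ such that $w^i\ne z(\ell_i)$, while $w^i$ and $z(\ell_i)$ have the same meridian multipliers.
\end{Proposition}

\begin{proof}
A point $w$ near $z(\ell)$ is a solution with the same multipliers if and only if
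\begin{equation}\label{eq:lag}
P(w)-P(z(\ell))\in\mathcal L .
\end{equation}
The plane curve $P$ has slope $\sigma(z)=z/(1-z)$ at $P(z)$, and $\sigma'>0$.

For $\zeta\in\CC$ let $V_\zeta=\{b_j=\zeta a_j\text{ for all }j\}\subset\CC^{2m}$. If $\zeta$ is not real, the Hermitian form $i\,\omega(\xi,\bar\xi)$ is definite on $V_\zeta$. It vanishes on $\mathcal L\otimes\CC$, so the two subspaces are transverse. Transversality is the non-vanishing of a polynomial in $\zeta$, so it also holds for all but finitely many real $\zeta$.

Fix any $\ell_0$, and choose such a real $\zeta$ different from every $\sigma(z_j(\ell_0))$. In the coordinates $p_j=b_j-\zeta a_j$ and $a_j$, the Lagrangian $\mathcal L$ is the graph $a=Qp$ of a symmetric matrix $Q$. For $\ell$ near $\ell_0$, the curve $w_j\mapsto P(w_j)-P(z_j(\ell))$ is a graph $a_j=g_j(p_j,\ell)$ near the origin. Thus the solutions of \eqref{eq:lag} are the critical points of
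$$\Phi_\ell(p)=\sum_j\int_0^{p_j}g_j(s,\ell)\,ds-\tfrac12\,p\cdot Qp .$$
The Hessian of $\Phi_\ell$ at the origin is
$$\operatorname{diag}\left(\frac1{\sigma(z_j(\ell))-\zeta}\right)-Q .$$
Its kernel has dimension $\nu(z(\ell))$, and its derivative in $\ell$ is negative definite. So all of its eigenvalues are strictly decreasing. It is therefore non-degenerate for $\ell\ne\ell_0$ near $\ell_0$, and its index jumps by $\nu(z(\ell_0))$ at $\ell_0$. Both assertions follow.
\end{proof}

\begin{Remark}
For positively oriented hyperbolic tetrahedra, all of the slopes $\sigma(z_j)$ lie in the upper half plane. The argument given for $V_\zeta$ then shows that the product of the tangent lines is transverse to $\mathcal L\otimes\CC$. This is the mechanism behind Choi's theorem. For real shapes the product of the tangent lines is a second Lagrangian, and positivity only makes it turn in a definite direction.
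\end{Remark}

\section{Punctured torus bundles and their covers}\label{sec:bundles}

Passing to the double cover in the circle direction keeps $\Sigma$ connected. So we may assume that the monodromy $\phi$ has positive trace. After conjugation, $\phi$ is a word of some length $r$ containing both of the letters
$$R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

\subsection{The monodromy triangulation}

Let $(u_0,v_0)$ be the standard basis of $\ZZ^2$. Read the word periodically from the left, letting $R$ replace $(u,v)$ by $(u,u+v)$ and $L$ replace it by $(u+v,v)$. This gives bases $(u_j,v_j)$ with $(u_{j+r},v_{j+r})=(\phi u_j,\phi v_j)$.

Let $\tau_j$ be the triangulation of $\RR^2$ with vertices $\ZZ^2$ whose edges are the translates of $u_j$, $v_j$ and $u_j-v_j$. To pass to $\tau_{j+1}$, exchange the diagonal $u_j-v_j$ of each parallelogram for $u_j+v_j$. Each exchange is a tetrahedron. We put $z$ on its diagonals, $x$ on its sides parallel to $u_j$, and $y$ on its sides parallel to $v_j$. If the corners $p$, $p+u$, $p+v$, $p+u+v$ are developed to points $\xi_0,\xi_u,\xi_v,\xi_{u+v}$, then
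\begin{equation}\label{eq:cr}
z=\frac{(\xi_v-\xi_0)(\xi_{u+v}-\xi_u)}{(\xi_u-\xi_0)(\xi_{u+v}-\xi_v)} .
\end{equation}
The quotient by $\ZZ^2$ and $\phi$ is the monodromy triangulation of $M=N\setminus\Sigma$, with shapes $z_0,\dots,z_{r-1}$. Let $\xi$ be a linear form that is an eigenvector for $\phi$ and is positive on $u_0$ and $v_0$. Then $z_j=(\xi(v_j)/\xi(u_j))^2$ is a real solution, the \emph{Sol solution}.

We use the following form of Theorems~1 and~4 of \cite{Dan14}.

\begin{Proposition}[Danciger]\label{prop:dan}
The component of real solutions containing the Sol solution is a smooth curve $z(\ell)$, $\ell\in\RR$, with $z(0)$ the Sol solution. It satisfies $dz_j/d\ell>0$ for all $j$, and $H(z(\ell))=e^{-\ell}$. For $\ell>0$, the pair $(z(\ell),z(-\ell))$ defines the structure $\mathscr A_\ell$ on $N$, with a tachyon of mass $-\ell$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bif}]
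Lift the triangulation and the path $z(\ell)$ to $N'$. Discreteness follows from \eqref{eq:d} and Proposition~\ref{prop:bif}. Suppose that $\nu(z(\ell_0))>0$ in the cover, and take $\ell_i$ and $w^i$ as in that proposition. The pairs $(w^i,z(-\ell_i))$ satisfy \eqref{eq:tach}, so for large $i$ they define structures $\mathscr B_i$ with all masses equal to $-\ell_i$. By Lemma~\ref{lem:hol}, $\mathscr B_i$ is distinct from $\mathscr A'_{\ell_i}$. If instead $\nu(z(-\ell_0))>0$, vary the second member of the pair.
\end{proof}

\subsection{The gluing equations in a cover}

Let $k\ge1$, let $\Lambda\subset\ZZ^2$ be a subgroup of finite index preserved by $\phi^k$, and let $b\in\ZZ^2$. The mapping torus of
$$\Psi(p)=\phi^kp+b\quad\text{on }\RR^2/\Lambda$$
is a finite cover $N(\Lambda,k,b)$ of $N$. The components of the preimage of $\Sigma$ correspond to the orbits of $\Psi$ on $\ZZ^2/\Lambda$.

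Given a real solution on this cover, label each edge $e$ of $\tau_j$ by the product $Y_j(e)$ of the shapes at $e$ of the tetrahedra above $\tau_j$. This is the cross ratio of the two triangles of $\tau_j$ adjacent to $e$. Each exchange changes the labels by the following rule, in which $z$ is the label of the old diagonal:
\begin{equation}\label{eq:flip}
\begin{aligned}
&\text{the new diagonal is labeled }1/z,\\
&\text{the sides parallel to }u_j\text{ are multiplied by }z/(z-1),\\
&\text{the sides parallel to }v_j\text{ are multiplied by }1-z.
\end{aligned}
\end{equation}
Note that each side belongs to two parallelograms. Conversely, $\Lambda$-periodic labels that obey \eqref{eq:flip} and satisfy
\begin{equation}\label{eq:per}
Y_{kr}(\Psi e)=Y_0(e)
\end{equation}
give a solution. Indeed, the gluing equation of an edge says that the label it receives at its creation evolves into the shape of the tetrahedron that removes it. The multiplier of the meridian around $p\in\ZZ^2$ is $\prod_{e\ni p}Y_0(e)$, up to inversion.

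\section{Infinitesimal deformations in finite covers}\label{sec:waves}

\subsection{Plane waves}

We linearize \eqref{eq:flip} at the lift of $z(\ell)$. Write $\eta_j(e)$ for the variation of $\log|Y_j(e)|$, and put $\beta_j=z_j/(z_j-1)$. An exchange whose old diagonal has variation $\eta$ gives the new diagonal variation $-\eta$. It adds $(1-\beta_j)\eta$ to the sides parallel to $u_j$, and $\beta_j\eta$ to the sides parallel to $v_j$. We allow complex values, which does not change the dimension of the space of solutions.

Let $\theta$ be a linear form on $\RR^2$, regarded as a point of the torus $\mathbb T=(\RR^2)^*/2\pi(\ZZ^2)^*$. A \emph{wave} with frequency $\theta$ assigns to an edge with direction $w$ and midpoint $o$ the value $F_w\,e^{2i\theta(o)}$. Put $c_w=\cos\theta(w)$. The two parallelograms adjacent to a side parallel to $u$ have centers displaced by $\pm v/2$ from its midpoint, and similarly with $u$ and $v$ exchanged. So one layer of exchanges takes waves to waves, by
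\begin{equation}\label{eq:step}
(F_u,F_v,F_{u-v})\longmapsto\big(F_u+2(1-\beta)c_vF_{u-v},\ \ F_v+2\beta c_uF_{u-v},\ \ -F_{u-v}\big).
\end{equation}
The entries on the right belong to the directions $u$, $v$, $u+v$.

The sum of a wave over the edges at $p$ is $2e^{2i\theta(p)}\,c\cdot F$, where $c=(c_u,c_v,c_{u-v})$. Hence the wave preserves all meridian multipliers to first order exactly when $c\cdot F=0$. The identity $c_{u+v}+c_{u-v}=2c_uc_v$ shows that \eqref{eq:step} preserves $c\cdot F$.

For the basis $(u_0,v_0)$, write $c=c(\theta)$ and define
$$E_\theta=\{F\in\RR^3:c(\theta)\cdot F=0\}.$$
The vector $c(\theta)$ is never zero, since $c_u=c_v=0$ forces $c_{u-v}=\pm1$. So $E$ is a plane bundle over $\mathbb T$. It has a metric from $\RR^3$ and is oriented by its normal $c$. Applying $r$ layers and pulling back by $\phi$ gives linear maps
$$A_\ell(\theta):E_\theta\to E_{\theta\circ\phi}.$$
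We write $A^k_\ell(\theta):E_\theta\to E_{\theta\circ\phi^k}$ for the composition of $k$ of these along the orbit of $\theta$.

\begin{Lemma}\label{lem:mono}
The maps $A_\ell(\theta)$ preserve orientation, and $A^k_\ell(\theta)$ has determinant $1$ when $\theta\circ\phi^k=\theta$. As $\ell$ increases, the image of any line under $A_\ell(\theta)$ turns with non-negative speed, and its image under $A^2_\ell(\theta)$ turns with positive speed.
\end{Lemma}

\begin{proof}
The map \eqref{eq:step} has determinant $-1$ on $\RR^3$. For either letter, rewriting its value in the order $(u_{j+1},v_{j+1},u_{j+1}-v_{j+1})$ is a transposition. So each layer has determinant $1$ and preserves $c\cdot F$. This proves the first sentence.

Let $F'$ be the right side of \eqref{eq:step} and let $c'=(c_u,c_v,c_{u+v})$. Then $\partial_\beta F'=-2F_{u-v}\;c'\times(0,0,1)$. Since $c'\cdot F'=0$, we obtain
$$\det(c',F',\partial_\beta F')=2\,|c'|^2F_{u-v}^2 .$$
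The transposition reverses this sign, and $d\beta/d\ell<0$ by Proposition~\ref{prop:dan}. By the chain rule, each layer therefore contributes a non-negative amount to the speed. The contribution is positive unless the wave vanishes on the diagonal being removed.

If the wave vanishes on that diagonal, its values on the other edges do not change. The word contains both letters, so every edge of $\tau_0$ is removed within $2r$ layers. Hence zero speed for $A^2_\ell(\theta)$ forces $F=0$.
\end{proof}

The next lemma is the obstruction to rigidity.

\begin{Lemma}\label{lem:euler}
For every $\ell$ and $k$ there is $\theta\in\mathbb T$ at which $A_\ell^k(\theta)$ is conformal.
\end{Lemma}

\begin{proof}
Otherwise the most expanded direction of $A^k_\ell(\theta)$ is a continuous line field in $E$, and the Euler number of $E$ vanishes. But $E$ is the pullback of $TS^2$ by $c/|c|$, where $c=(\cos s,\cos t,\cos(s-t))$ in the coordinates $s=\theta(u_0)$, $t=\theta(v_0)$. The point $(0,0,1)$ has exactly the two preimages $(s,t)=\pm(\pi/2,\pi/2)$. At both, the map $(s,t)\mapsto(\cos s,\cos t)$ has Jacobian $1$. So $c/|c|$ has degree $\pm2$, and the Euler number of $E$ is $\pm4$.
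\end{proof}

\subsection{Rotation numbers}

Let $I=[\ell_-,\ell_+]$. Along any orbit of frequencies, lift the action of $A_\ell$ on directions to increasing maps of $\RR$ that depend continuously on $\ell$. These lifts commute with translation by $\pi$, and they are non-decreasing in $\ell$ by Lemma~\ref{lem:mono}. Say that $A^k(\theta)$ \emph{winds} if its lift $G_\ell$ satisfies $G_{\ell_+}(x)>G_{\ell_-}(x)+\pi$ for every $x$. This is an open condition on $\theta$. If a composition contains $h$ disjoint blocks that wind, then its lift satisfies
\begin{equation}\label{eq:add}
G_{\ell_+}\ge G_{\ell_-}+h\pi .
\end{equation}

\begin{Lemma}\label{lem:wind}
There are $n\ge1$ and a non-empty open set $U\subset\mathbb T$ such that $A^n(\theta)$ winds for all $\theta\in U$.
\end{Lemma}

\begin{proof}
Fix $\ell_0$ in the interior of $I$. By Lemma~\ref{lem:mono} and compactness, there is $\epsilon>0$ such that the lift of every block $A^2_\ell(\theta)$ satisfies
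$$G_{\ell_-}+\epsilon\le G_{\ell_0}\le G_{\ell_+}-\epsilon .$$
Suppose that $A^{2k}(\theta)$ does not wind, and let $x$ be a point at which the inequality fails. Let $J_i$ be the interval swept out by the image of $x$ under $A_\ell^{2i}(\theta)$ as $\ell$ runs through $I$. Then $|J_k|\le\pi$. The next block at $\ell_0$ maps $J_i$ into $J_{i+1}$, leaving a margin of at least $\epsilon$ at each end. The blocks have uniformly bounded distortion. By descending induction, there is therefore $\epsilon'>0$, independent of $\theta$ and $k$, such that
$$2\epsilon\le|J_i|\le\pi-\epsilon'\qquad\text{for }1\le i<k .$$

Give each of these intervals its Hilbert metric. These metrics are uniformly bounded below by a multiple of the angular metric. The image of $J_i$ in $J_{i+1}$ has uniformly bounded Hilbert diameter, so the blocks are uniform contractions. It follows that the image of $J_1$ in $J_{k-1}$ has angular length tending to $0$ as $k\to\infty$, uniformly in $\theta$, although $|J_1|\ge2\epsilon$. Hence for large $k$ the map $A^{2k}_{\ell_0}(\theta)$ is not conformal.

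Fix such a $k$ and put $n=2k$. Then $A^n(\theta)$ winds at the frequency provided by Lemma~\ref{lem:euler}, and so it winds nearby.
\end{proof}

If $\theta\circ\phi^k=\theta$, let $\kappa(\ell)\in\RR$ be the translation number of the lift of $A^k_\ell(\theta)$, acting on the circle of directions $\RR/2\pi\ZZ$. It is continuous and non-decreasing in $\ell$. When $\kappa\notin\pi\ZZ$, the matrix is elliptic with eigenvalues $e^{\pm i\kappa}$. When $\kappa\in2\pi\ZZ$, its trace is at least $2$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
(1) Shrink $I$ so that it lies in the interior of the given interval. Choose a non-zero $\theta\in U$ of finite odd order in $\mathbb T$. It is periodic under $\phi$. Let $p\ge n$ be a multiple of its period, and put $k=2p$. By \eqref{eq:add}, the translation number of $A_\ell^k(\theta)$ increases by at least $2\pi$ along $I$.

The character $\chi=e^{2i\theta}$ of $\ZZ^2$ is non-trivial and has odd order. Let $\Lambda$ be its kernel, and let $b$ generate the cyclic group $\ZZ^2/\Lambda$. Since $\phi^k$ fixes $\chi$, it preserves $\Lambda$ and acts trivially on $\ZZ^2/\Lambda$. So $\Psi$ permutes $\ZZ^2/\Lambda$ cyclically, and the preimage of $\Sigma$ in $N'=N(\Lambda,k,b)$ is a knot.

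Since $\chi(b)\ne\pm1$, there are $\ell\in I$ and a non-zero $F\in E_\theta\otimes\CC$ with
$$A^k_\ell(\theta)F=\chi(b)^{-1}F .$$
The wave with this amplitude is $\Lambda$-periodic and satisfies the linearization of \eqref{eq:per}. It also preserves the meridian multiplier. Thus $\nu(z(\ell))>0$ on $N'$, and the lift of $\mathscr A_\ell$ is not infinitesimally rigid. Theorem~\ref{thm:bif} supplies the two distinct structures with the same mass.

(2) The cover is $N(q\ZZ^2,1,0)$. Let $\mathbb T_q$ be the set of $q^2$ frequencies of order dividing $q$. Since $q$ is odd, they give distinct characters $e^{2i\theta}$ of $\ZZ^2/q\ZZ^2$.

Let $O\subset\mathbb T_q$ be an orbit of length $p$, and let $\theta\in O$. If $F\neq0$ is fixed by $A^p_\ell(\theta)$, consider the waves with amplitudes $A^i_\ell(\theta)F$ and frequencies $\theta\circ\phi^i$, for $0\le i<p$. Their sum is a non-zero solution of the linearized equations that preserves all multipliers. Different orbits give linearly independent solutions.

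Going $h$ times around $O$, we find at least $h\,|O\cap U|/n-1$ disjoint blocks that wind. By \eqref{eq:add}, the translation number $\kappa$ of $A_\ell^p(\theta)$ increases along $I$ by at least $\pi|O\cap U|/n$. When $\kappa$ first reaches a multiple of $2\pi$ from below, the matrix has trace at least $2$ and is a limit of elliptic matrices. So it has the eigenvalue $1$. This happens for at least $|O\cap U|/(2n)-1$ values of $\ell$. Summing over orbits and using \eqref{eq:d},
$$\sum_{\ell\in I}d(\mathscr A^q_\ell)\ \ge\ \frac{|\mathbb T_q\cap U|}{2n}-\#\{\text{orbits in }\mathbb T_q\}.$$
For large $q$ the first term is at least a positive constant times $q^2$. The second is $o(q^2)$, because the hyperbolic matrix $\phi$ has only finitely many periodic points of each period on $\mathbb T$.
\end{proof}

\section{$\AdS$ structures that flex}\label{sec:flex}

Fix $n\ge3$, put $a=2n-4$, and consider the monodromy
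$$\phi=R^aL,\qquad \tr\phi=2n-2 .$$
Write $u=u_0$, $v=v_0$ and $t=2u-v$. Then $(u,t)$ is a basis of $\ZZ^2$. Let $D$ be the linear map with $Dt=t$ and $Du=u+t$. A matrix multiplication gives $R^{-4}L=-D$, so that
\begin{equation}\label{eq:factor}
\phi=-R^{2n}D,\qquad \phi^2=R^{2n}DR^{2n}D .
\end{equation}
On the once-punctured torus, $R$ and $D$ are Dehn twists about the curves $u$ and $t$. We will use the following standard fact. If a representation of a surface group sends a simple closed curve to an element of order dividing $k$, then the $k$th power of the twist about that curve preserves its conjugacy class.

\subsection{A special solution}

\begin{Lemma}\label{lem:special}
There is $\ell_*\ne0$ such that the holonomy of $z(\ell_*)$ sends the curve $u$ to an elliptic element of trace $\pm2\cos(\pi/2n)$.
\end{Lemma}

\begin{proof}
The gluing equations for $R^aL$ are
$$z_{j-1}z_{j+1}=(1-z_j)^2\quad(1\le j\le a-1),\qquad z_{a-1}z_1=(1-z_a)^2(1-z_0)^2,$$
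together with one more, which follows from these because the product of all edge products is $1$. For $0<\delta<\alpha\le\pi/2n$, put
$$s_j=\frac{\sin(\delta+j\alpha)}{\sin\alpha},\qquad z_j=s_j^2\quad(0\le j\le a).$$
Since $s_j^2-1=s_{j-1}s_{j+1}$, the first family of equations holds. The remaining equation holds if $s_{-1}s_{a+1}=-1$, that is, if
\begin{equation}\label{eq:delta}
\tfrac12\big(\cos(2\delta+a\alpha)-\cos((a+2)\alpha)\big)=\sin^2\alpha .
\end{equation}
As $\delta$ runs from $0$ to $\alpha$, the left side decreases strictly from $\sin\alpha\,\sin((a+1)\alpha)>\sin^2\alpha$ to $0$. So \eqref{eq:delta} determines $\delta$ as a continuous function of $\alpha$. We obtain a path of real solutions, with $0<z_0<1$ and $z_j>1$ for $1\le j\le a$.

As $\alpha\to0$, the ratio $\delta/\alpha$ tends to the root $\gamma\in(0,1)$ of $\gamma^2+a\gamma=a$, and $z_j\to(\gamma+j)^2$. This is the Sol solution, with $\xi(u)=1$ and $\xi(v)=\gamma$. Hence the whole path lies on the curve $z(\ell)$.

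Identify $\RR\mathbb P^1$ with $\RR/\pi\ZZ$. Place the vertices $ku$ and $v+ku$ of a strip parallel to $u$ at the angles $k\alpha$ and $\delta+k\alpha$. By \eqref{eq:cr}, with differences replaced by sines of differences, the parallelogram spanned by $u$ and $v+ju$ has shape $s_j^2$. So this is the development of the strip, and the holonomy of $u$ is the rotation by $\alpha$ of $\RR/\pi\ZZ$. Take $\alpha=\pi/2n$. This solution is not $z(0)$, for which the holonomy of $u$ is parabolic.
\end{proof}

Let $\rho$ be the holonomy of $z(\ell_*)$ restricted to the fiber group, a free group on generators that we also call $u,t$. It takes values in $\PSL(2,\RR)$, by continuity from $\ell=0$. Let $X(s)$ denote the translation by $s$ along a fixed geodesic of $\mathbb H^2$, and let $K(\vartheta)$ denote the rotation by $\vartheta$ about a fixed point of that geodesic. Their standard lifts to $\SL(2,\RR)$ satisfy $\tr X(s)K(\vartheta)=2\cosh(s/2)\cos(\vartheta/2)$.

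\begin{Lemma}\label{lem:polygon}
After conjugation, $\rho(t)=K(\pi)$ and $\rho(u)=X(s_*)K(\vartheta_*)$, where
$$\cosh(s_*/2)=\sqrt2\cos(\pi/2n),\qquad\vartheta_*=\pm\pi/2,\qquad|\ell_*|=2s_* .$$
\end{Lemma}

\begin{proof}
The conjugacy class of $\rho$ is preserved by $\phi$. It is preserved by $-1$, because the labels $Y_0$ depend only on the direction of an edge. It is preserved by $R^{2n}$, because $\rho(u)$ has order $2n$. By \eqref{eq:factor} it is therefore preserved by $D$, which acts by $t\mapsto t$ and $u\mapsto tu$. Choose lifts $U,T\in\SL(2,\RR)$ of $\rho(u),\rho(t)$. There are a matrix $g$ and signs $\epsilon_1,\epsilon_2$ with
$$gTg^{-1}=\epsilon_1T,\qquad gUg^{-1}=\epsilon_2TU .$$

Suppose that $\epsilon_1=1$. Then $\tr T^kU=\epsilon_2^k\tr U$ for all $k$. Since $\tr U\ne0$, the identity $\tr TU+\tr T^{-1}U=\tr T\,\tr U$ gives $\tr T=2\epsilon_2$. Then
$$\tr[U,T]=(\tr U)^2+(\tr T)^2+(\tr TU)^2-\tr U\,\tr T\,\tr TU-2=2 .$$
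This is impossible, as the commutator is the meridian and has translation length $|\ell_*|\ne0$. So $\epsilon_1=-1$. Thus $\rho(t)$ is a half-turn, and $|\tr TU|=|\tr U|$.

Conjugate so that $\rho(t)=K(\pi)$ and $\rho(u)=X(s_*)K(\vartheta_*)$ with $s_*\geq0$. The commutator is a product of half-turns about two points at distance $s_*$, so $2s_*=|\ell_*|>0$. Finally, $\rho(tu)$ is conjugate to $X(s_*)K(\vartheta_*+\pi)$. Hence
$$\cosh(s_*/2)\,|\cos(\vartheta_*/2)|=\cosh(s_*/2)\,|\sin(\vartheta_*/2)|=\cos(\pi/2n),$$
which gives the stated values.
\end{proof}

Thus the orbit under $\rho(u)$ of the center of $\rho(t)$ is the vertex set of a regular right-angled $2n$-gon. In a finite cover we can deform this polygon.

\subsection{Deforming the polygon}

Let $\Lambda$ be spanned by $nu$ and $t$, and let $S=(\RR^2\setminus\ZZ^2)/\Lambda$, a torus with $n$ punctures. Its fundamental group is free on
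$$h=u^n\qquad\text{and}\qquad t_i=u^itu^{-i}\quad(0\le i<n).$$
With $t_n=ht_0h^{-1}$, the loops around the punctures are the $t_it_{i+1}^{-1}$.

The maps $R^{2n}$ and $D$ preserve $\Lambda$ and fix each puncture. On $S$, the map $R^{2n}$ is the square of a Dehn twist about $h$. The map $D$ is the product of Dehn twists about the disjoint curves $t_i$, and it sends $h$ to $(tu)^n=t_0t_1\cdots t_{n-1}h$. Put
$$N_n=N(\Lambda,2,0).$$
The preimage $\Sigma_n$ of $\Sigma$ has $n$ components. Its complement covers a hyperbolic punctured torus bundle, so it is hyperbolic.

For parameters $(s_i,\vartheta_i)_{i=1}^n$ near $(s_*,\vartheta_*)$, put $g_0=1$ and $g_i=g_{i-1}X(s_i)K(\vartheta_i)$. Define a representation $\rho'$ of $\pi_1S$ by
$$\rho'(t_i)=g_iK(\pi)g_i^{-1},\qquad\rho'(h)=g_n .$$
At the base point this is the restriction of $\rho$. The holonomies of the punctures have translation lengths $2s_i$. The conjugacy class of $\rho'$ determines the nearby parameters, since they are the side lengths and turning angles of the polygon through the centers of the half-turns. Define
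$$f_1=\tr\prod_{i=1}^nX(s_i)K(\vartheta_i),\qquad f_2=\tr\prod_{i=1}^nX(s_i)K(\vartheta_i+\pi).$$
Up to sign, $f_1$ is the trace of $\rho'(h)$. The product $\rho'(t_0\cdots t_{n-1}h)$ telescopes to $\prod_iK(\pi)X(s_i)K(\vartheta_i)$, so $f_2$ is its trace, up to sign.

\begin{Proposition}\label{prop:family}
Near the base point, the set $Z=\{f_1=f_2=0\}$ is a manifold of dimension $2n-2$, and its subset $Z_0$ where $s_1=\dots=s_n$ is a manifold of dimension $n-1$. Moreover, $Z$ embeds in the set of real solutions for $N_n\setminus\Sigma_n$, with the base point going to the lift of $z(\ell_*)$.
\end{Proposition}

\begin{proof}
On the plane where $s_i=s$ and $\vartheta_i=\vartheta$ for all $i$, we have
$$f_1=2T_n\big(\cosh(s/2)\cos(\vartheta/2)\big),\qquad f_2=2T_n\big(-\cosh(s/2)\sin(\vartheta/2)\big),$$
where $T_n$ is the Chebyshev polynomial. The two arguments are local coordinates on this plane, since $s_*>0$. At the base point each is $\pm\cos(\pi/2n)$, a simple zero of $T_n$. So $(f_1,f_2)$ vanishes at the base point and is a submersion there, even after restriction to this plane. This gives the two dimensions.

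Let $\rho'$ correspond to a point of $Z$, and write $\sim$ for conjugacy. Both $\rho'$ and $\rho'\circ D$ send $h$ to a half-turn, so both conjugacy classes are preserved by $R^{2n}$. Each $\rho'(t_i)$ is a half-turn, so $\rho'\circ D^2\sim\rho'$. By \eqref{eq:factor},
$$\rho'\circ\phi^2\ \sim\ \rho'\circ DR^{2n}D\ \sim\ \rho'\circ D^2\ \sim\ \rho' .$$

For $z(\ell_*)$, the ideal vertices are either all sent to the attracting fixed points of the positively oriented peripheral elements, or all sent to the repelling ones. Make the same choice for $\rho'$. Taking cross ratios gives labels on $\tau_0,\dots,\tau_{2r}$ that are close to those of $z(\ell_*)$ and obey \eqref{eq:flip}. They depend only on the conjugacy class of $\rho'$, naturally with respect to orientation-preserving mapping classes. So $\rho'\circ\phi^2\sim\rho'$ implies \eqref{eq:per}, and we obtain a real solution. Its holonomy on the fiber is $\rho'$, so different points of $Z$ give different solutions.
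\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
The common side length $s$ is a smooth function on $Z_0$. It has locally constant rank, either $0$ or $1$, on a dense open set. So there are level sets of $s$ that contain $(n-2)$-dimensional discs arbitrarily close to the base point. Fix one such disc, and put $\ell=\pm2s$ with the sign of $\ell_*$.

Every solution $w$ in the disc has all meridian multipliers equal to $e^{-\ell}$. Pair $w$ with the lift of $z(-\ell)$, placing $w$ first if $\ell>0$ and second if $\ell<0$. This pair satisfies \eqref{eq:tach} and is close to the pair defining the lift of $\mathscr A_{|\ell_*|}$. By Section~\ref{sec:tri}, it defines an $\AdS$ structure on $N_n$ with $n$ tachyons of mass $-2s$. These structures are distinct by Lemma~\ref{lem:hol}.

Now let $\psi$ be any Anosov matrix. The powers $\psi^{6k}$ are congruent to the identity modulo $2$, so their traces have the form $2n-2$ with $n\to\infty$. Such a power has the same irreducible characteristic polynomial as $\phi=R^{2n-4}L$, so the two are conjugate over $\mathbb Q$. Hence $(\ZZ^2,\psi^{6k})$ is isomorphic to $(\Lambda',\phi)$ for some $\phi$-invariant subgroup $\Lambda'\subset\ZZ^2$ of finite index. The bundle $N(\Lambda\cap\Lambda',2,0)$ covers both $N_n$ and the mapping torus of $\psi$. The family lifts to it, and the lifted structures are still distinct by Lemma~\ref{lem:hol}.
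\end{proof}

The construction also bears on the question in \cite[\S5]{Dan14} of which real solutions are smooth points with positive tangent vectors. The second property does not imply the first.

\begin{Corollary}
The variety of real solutions for $N_n\setminus\Sigma_n$ is not a manifold at the lift of $z(\ell_*)$, although a curve with positive tangent vector passes through this point.
\end{Corollary}

\begin{proof}
The variety contains $Z$, which has dimension $2n-2>n$. By Proposition~\ref{prop:bif}, the nearby points $z(\ell)$ with $\ell\ne\ell_*$ have nullity zero. At those points the $n$ multipliers have injective differential on the tangent space, so the dimension is at most $n$.
\end{proof}

\begin{Example}
For $n=3$ the monodromy is $R^2L$. The special solution is
$$(z_0,z_1,z_2)=(2-\sqrt3,\ 2,\ 2+\sqrt3),\qquad|\ell_*|=2\log(2+\sqrt3).$$
The deformation can be seen independently from \eqref{eq:step}. Take $\theta(u)=\pi/3$ and $\theta(v)=2\pi/3$. Then $\theta\circ\phi=-\theta$, the waves are $\Lambda$-periodic, and $E_\theta=\{F_u-F_v+F_{u-v}=0\}$. In the coordinates $(F_u,F_v)$,
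$$A_{\ell_*}(\theta)=A_{\ell_*}(-\theta)=\begin{pmatrix}-\sqrt3&\sqrt3-2\\ 2&\sqrt3-2\end{pmatrix}.$$
This matrix has trace $-2$, so its square has a fixed vector. The real and imaginary parts of the corresponding wave are two independent infinitesimal deformations on $N_3$ with fixed masses, in agreement with $\dim Z_0=2$.
\end{Example}

The families above have at least three tachyons, and their masses stay away from zero. The examples of Theorem~\ref{thm:dense} have neither restriction, but they need not move in families. This leaves the following.

\begin{Question}
Does some closed $\AdS$ manifold with a single tachyon admit a continuous deformation with fixed non-zero mass? Can the mass be arbitrarily small?
\end{Question}

\end{document}
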